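\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof:}\ }{\hfill$\square$\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf Products of singular weight\\[1mm] and twisted fake monster algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent
Scheithauer found two families of automorphic forms of singular weight whose expansions are denominator identities of twisted fake monster algebras and superalgebras. We give a short proof of his two theorems, including the divisors and the product and sum expansions at both cusps. The vector valued input comes from the Fricke involution, and the Weyl vector is read off from three Fourier coefficients.

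\section{Introduction}

Twisting the fake monster algebra or superalgebra by a lattice automorphism gives an identity between an infinite product and a sum \cite{B1,S2}. For the cycle shapes $1^mp^m$ with $p$ prime, Scheithauer proved that these identities are expansions of automorphic forms of singular weight \cite[Theorems 3.2 and 4.2]{S1}. His proof has three steps: construct a vector valued modular form, apply Borcherds' singular theta correspondence \cite{B2}, and expand the resulting products into sums. The first step is checked lattice by lattice, and the third is only indicated.

Later proofs cover more automorphisms. Those in \cite{S3,S4} use Borcherds' lift from $\Gamma_0(N)$ to the Weil representation \cite{B3}, worked out for all squarefree $N$. Wang and Williams \cite{WW} treat all of Conway's group with Jacobi forms built from traces on the Leech lattice vertex algebra.

Here we reprove both theorems of \cite{S1} in full. Like all these proofs we quote the general theta correspondence. The simplification lies in the other two steps.

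For the first step we take a trace of index $p+1$, preceded in the super case by one of index $3$. Evaluating them takes only the behaviour of $\eta$ under $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$. There are no Dedekind sums or local roots of unity to compute and no elements of $M'/M$ to count. The trace of index $3$ also proves the supersymmetry relation, which \cite{S1} takes from \cite{S2}.

For the third step we leave the Weyl vector $\nu$ of the product unknown. Three exponents visibly occur in the expansion, and in singular weight all three must have norm $0$. This determines $\nu$, and a descent gives the whole sum. So we need neither Borcherds' formula for the Weyl vector \cite[Theorem 10.4]{B2} nor any knowledge of simple roots, theta series or vertex algebras.

Several ingredients are known. The traces are instances of the lift in \cite{B3}, and \cite{S3} is the proof closest to ours. Once the Weyl vector is known, it is standard to find the sum from antisymmetry and norm $0$ support; see \cite[Example 13.7]{B2}, \cite[Section 9]{S3} and \cite[Section 5]{DHS}. It is also known that singular weight constrains the Weyl vector; compare \cite[Section 3]{WW} and \cite{SWW}. Our point is that here this constraint replaces its computation.

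Section 2 states the results we quote and proves the tools common to both families. Section 3 treats the fake monster algebra and section 4 the fake monster superalgebra.

\section{Lattices and automorphic products}

This section introduces the lattices, gives a construction of vector valued modular forms and shows how to expand a product of singular weight.

\subsection{Lattices}

We follow the sign conventions of \cite{S1}. The dual of a lattice $K$ is $K'$, and $K(n)$ is $K$ with norms scaled by $n$. The plane $II_{1,1}(k)$ is $\Z^2$ with $(a,b)^2=-2kab$. The two families are given by the following data.
\[
\begin{array}{l|c|c|c|c}
 & r & p & m & K\\ \hline
\text{bosonic} & 1 & 2,3,5,7,11,23 & 24/(p+1) & \Lambda^p\\
\text{super} & 2 & 3,7 & 8/(p+1) & E_8^p
\end{array}
\]
Here $K$ is the fixed lattice of an automorphism of shape $1^mp^m$ of the Leech lattice $\Lambda$ or of $E_8$. It is even and positive definite of rank $2m$, and
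\begin{equation}\label{modular}
K'(p)\cong K .
\end{equation}
For $\Lambda^p$ see \cite{RS}. For $E_8^3=A_2\oplus A_2$ and $E_8^7=\mat2114$ this holds because a binary Gram matrix is equivalent to its adjugate. It follows from (\ref{modular}) that $|K'/K|=p^m$, that $px^2$ is even for $x\in K'$, and that $pK'\subset K$. The only other property we use is that $\Lambda^p\subset\Lambda$ has no vectors of norm $2$.

Throughout the paper
\[ M=K(-1)\oplus II_{1,1}(rp)\oplus II_{1,1},\qquad D=M'/M,\qquad E=\{\gamma\in D\mid r\gamma=0\}. \]
Then $M$ has signature $(2,2m+2)$ and level $rp$, and $|D|=r^2p^{m+2}$. For $r=1$ the group $E$ is trivial. For $r=2$ it consists of $0,\gamma_1,\gamma_2,\gamma_1+\gamma_2$, on which $\gamma^2/2$ takes the values $0,0,0,1/2$. In both cases $\delta\mapsto p\delta$ is the orthogonal projection from $D$ to $E$, and
\begin{equation}\label{proj}
(p\delta)^2/2\equiv p\,\delta^2/2 \pmod 1 .
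\end{equation}

\subsection{Vector valued modular forms}

Put $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $S=\mat0{-1}10$ and $T=\mat1101$. The Weil representation of $SL_2(\Z)$ on $\C[D]$ is the unitary representation given by
\[ \rho_M(T)\ee_\gamma=e(\gamma^2/2)\ee_\gamma,\qquad
   \rho_M(S)\ee_\gamma=\frac{i^m}{\sqrt{|D|}}\sum_{\delta\in D}e(-(\gamma,\delta))\ee_\delta . \]
A matrix $A=\mat abcd$ acts in weight $-m$ on scalar and on vector valued functions by
\[ g|A=(c\tau+d)^mg(A\tau),\qquad X|A=(c\tau+d)^m\rho_M(A)^{-1}X(A\tau). \]
A modular form for $\rho_M$ is a holomorphic function $F$ on the upper half plane which is invariant under this action and meromorphic at $i\infty$. For $\la\in M'$ we write $[\la]$ for the coefficient of $q^{\la^2/2}\ee_{\la+M}$ in $F$.

We quote two classical facts. Let $A\in\Gamma_0(rp)$ and let $\chi(A)$ be the Kronecker symbol $\big(\frac{(-p)^m}{d}\big)$.
\begin{itemize}
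\item[(a)] We have $\rho_M(A)\ee_0=\big(\frac{(-1)^m|D|}{d}\big)\ee_0=\chi(A)\ee_0$. This is Schoeneberg's formula for the character of a theta series; see \cite{B3,St}.
\item[(b)] Let $g=\prod_{k|rp}\eta(k\tau)^{b_k}$ with $\sum b_k=-2m$. If $\sum kb_k$ and $\sum (rp/k)b_k$ are divisible by $24$ and $\prod k^{b_k}$ is $p^m$ times a rational square, then $g|A=\chi(A)g$ \cite[Theorem 1.64]{O}.
\end{itemize}
Thus $g\ee_0$ is invariant under $\Gamma_0(rp)$ for every $g$ as in (b).

Our forms are built from $h(\tau)=(\eta(\tau)\eta(p\tau))^m$. From $\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$ we get
\begin{equation}\label{fricke}
h(-1/p\tau)=(\sqrt p\,\tau/i)^m h(\tau).
\end{equation}
The Fricke involution is $g^*(\tau)=(\sqrt p\,\tau/i)^mg(-1/p\tau)$. We define two linear operations by putting, for $\gamma\in E$,
\[ \hat\ee_\gamma=\frac1r\sum_{\delta\in E}e((\gamma,\delta))\ee_\delta,\qquad
   (g\,\ee_\gamma)^\flat=\frac1p\,g(\tau/p)\sum_{\delta\in D,\ p\delta=\gamma}\ee_\delta . \]
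Since $g|S=(i\sqrt p)^mg^*(\tau/p)$, the definition of $\rho_M$ and (\ref{proj}) give
\begin{equation}\label{ST}
(gv)|S=(g^*\hat v)^\flat,\qquad (gv)^\flat|T^p=((gv)|T)^\flat\qquad\text{for } v\in\C[E].
\end{equation}

\begin{lemma}\label{trace}
Let $H=\sum b(\gamma,n)q^n\ee_\gamma$ take values in $\C[E]$ and be holomorphic on the upper half plane and meromorphic at $i\infty$. Suppose that $H$ is invariant under $\Gamma_0(p)$ and that $H|S=H^\flat$. Then there is a modular form for $\rho_M$ with
\[ [\la]=b(\la,\la^2/2)+b(p\la,p\la^2/2), \]
where $b(\gamma,n)=0$ for $\gamma\notin E$.
\end{lemma}
\begin{proof}
The matrices $1$ and $ST^j$ with $0\le j<p$ represent $\Gamma_0(p)\backslash SL_2(\Z)$, so $F=H+\sum_jH^\flat|T^j$ is modular. As $ST^pS^{-1}\in\Gamma_0(p)$, the function $H^\flat$ is invariant under $T^p$. Hence $T$ multiplies each term $q^n\ee_\delta$ of $H^\flat$ by a $p$-th root of unity, namely $e(n-\delta^2/2)$. The sum over $j$ multiplies the terms with $n\equiv\delta^2/2 \bmod 1$ by $p$ and removes the others.
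\end{proof}

\subsection{The singular theta correspondence}

We use the following case of \cite[Theorem 13.3]{B2}. As usual an automorphic form for $\Aut(M)$ transforms with a character under the subgroup of $\Aut(M)$ that preserves the hermitian symmetric domain.

\begin{theorem}[Borcherds]\label{borcherds}
Let $F$ be a modular form for $\rho_M$ of weight $-m$. Suppose that the $[\la]$ are integers invariant under $\Aut(M)$, that $[0]=2m$, and that $[\la]\ge0$ for $\la^2<0$. Then there is a holomorphic automorphic form $\Psi_M$ for $\Aut(M)$ of the singular weight $m$. It vanishes only on the divisors $\la^\perp$ with $\la\in M'$ and $\la^2<0$, where its order is $\sum_{x>0,\,x\la\in M'}[x\la]$.

Let $M=L\oplus II_{1,1}(k)$ and let $z\in II_{1,1}(k)$ be primitive of norm $0$. At this cusp, said to have level $k$, the form is a function $\Psi_z(Z)$ on $L\otimes\R+iC$, where $C$ is the positive cone. Write $e^\la=e((\la,Z))$.
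\begin{enumerate}
\item In the Fourier series $\Psi_z=\sum a(\la)e^\la$ we have $a(\la)=0$ unless $\la^2=0$.
\item The hyperplanes $\la^\perp$ with $\la\in L'$, $\la^2<0$ and some $[\la+jz/k]\ne0$ cut $C$ into Weyl chambers. For each chamber $W$ there is a vector $\nu\in L\otimes\R$, its Weyl vector, such that up to a nonzero constant
\[ \Psi_z=e^\nu\prod_{\la\in L'^+}\ \prod_{j\bmod k}\big(1-e(j/k)e^\la\big)^{[\la+jz/k]} . \]
The superscript $+$ selects the vectors that are positive on $W$. The product converges absolutely when $\operatorname{Im}Z\in W$ has large norm.
\end{enumerate}
\end{theorem}

At each cusp we normalize the constant to be $1$. Our lattices $L$ have the form $K(-1)\oplus II_{1,1}(n)$, and we choose signs so that $(0,0,1)\in\overline C$.

\subsection{From products to sums}

Suppose that the product of Theorem \ref{borcherds} has been written as
\begin{equation}\label{product}
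\Psi_z=e^\nu\prod_{\al\in Q^+}(1-e^\al)^{\mu(\al)}
\end{equation}
with $Q=L$ or $L'$ and $\mu(-\al)=\mu(\al)$. We call a nonzero $\al\in Q$ a root if $\mu(\al)\neq0$, and a real root if also $\al^2<0$. The real roots have bounded norm and their hyperplanes cut out the Weyl chambers. All other positive roots lie in $\overline C$. Multiplying out (\ref{product}) shows that $a(\nu)=1$, and that $\la-\nu$ is a sum of positive roots whenever $a(\la)\ne0$. Recall that two vectors in $\overline C$ have nonnegative inner product, and that it vanishes only if they are proportional.

\begin{lemma}\label{ray}
Let $u\in\overline W$ be a root of norm $0$ which is primitive in $Q$ and orthogonal to no real root. Then $\nu\in\R u$ and
\[ \sum_{\la\in\R u}a(\la)e^\la=e^\nu\prod_{n>0}(1-e^{nu})^{\mu(nu)} . \]
\end{lemma}
\begin{proof}
Every positive root $\al$ satisfies $(\al,u)\ge0$, with equality only for multiples of $u$. So the right hand side is the part of $\Psi_z$ with exponents in $\nu+\R u$. In particular $a(\nu+u)=-\mu(u)\ne0$. Hence $\nu$ and $\nu+u$ both have norm $0$. This gives $(\nu,u)=0$ and therefore $\nu\in\R u$.
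\end{proof}

\begin{proposition}\label{sum}
Let $Q$ be the orthogonal sum of a negative definite lattice and $\Z\rho+\Z\omega$, where $\rho,\omega\in\overline C$ have norm $0$. Suppose that
\begin{itemize}
\item[(i)] for each real root $\al$ the form $\Psi_M$ has a simple zero along $\al^\perp$, and the reflection in $\al^\perp$ preserves $M$,
\item[(ii)] no real root is orthogonal to $\rho$,
\item[(iii)] $\rho$ and $\omega-\rho$ are roots, and $\omega-n\rho$ is not a root for $n>1$.
\end{itemize}
Then $\rho$ lies in the closure of exactly one Weyl chamber, the Weyl vector of this chamber is $\rho$, and
\[ \Psi_z=\sum_{w\in G}\det(w)\,w\Big(e^\rho\prod_{n>0}(1-e^{n\rho})^{\mu(n\rho)}\Big), \]
where $G$ is generated by the reflections in the real roots and $w(e^\la)=e^{w\la}$.
\end{proposition}
\begin{proof}
Put $\kappa=(\rho,\omega)>0$ and call the integer $(\al,\rho)/\kappa$ the height of $\al\in Q$. Write a real root as $\al=x+a\rho+b\omega$ with $x$ orthogonal to $\rho$ and $\omega$. Its height $b$ is nonzero, and $2\kappa ab\ge\al^2$ is bounded below. So for all large $t$ we have $b\,(\al,\omega+t\rho)=\kappa(ab+tb^2)>0$ for every real root. These vectors $\omega+t\rho$ thus lie in a single chamber $W$, and $\rho\in\overline W$. By (ii) there is no other such chamber.

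Lemma \ref{ray} gives $\nu=s\rho$ for some $s$. The vector $\omega-\rho$ has height $1$. If it is written as a sum of positive roots, then all summands but one are multiples of $\rho$, so by (iii) there is only one summand. Hence $a(\nu+\omega-\rho)=-\mu(\omega-\rho)\ne0$. It follows that $0=(\nu+\omega-\rho)^2=2\kappa(s-1)$, that is, $\nu=\rho$.

By (i) the reflection in a real root multiplies $\Psi_z$ by a constant, which is $-1$ because the zero is simple. Thus $a(w\la)=\det(w)a(\la)$ for $w\in G$. Every $\la$ with $a(\la)\ne0$ has the form $\rho+\sum\al_i$ with positive roots $\al_i$, so its height is a nonnegative integer. If the height is positive, then $\la\in\overline C$, and
\[ 0=\la^2=(\la,\rho)+\sum(\la,\al_i) \]
shows that $(\la,\al_i)<0$ for some $i$. This $\al_i$ is real, and reflecting in it lowers the height of $\la$. Repeating this we reach height $0$, and a norm $0$ vector of height $0$ lies in $\R\rho$.

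So all exponents lie on the lines $\R w\rho$, where the coefficients are given by Lemma \ref{ray} and antisymmetry. These lines are distinct. Indeed $w\rho\in\R\rho$ implies $wW=W$, and a discrete reflection group acts freely on its chambers \cite[Chapter 5]{VS}.
\end{proof}

To check (i) we will use the following remark. If $\la\in M'$ satisfies $\la^2=-2/d$ and $d\la\in M$, then the reflection $x\mapsto x+d(x,\la)\la$ in $\la^\perp$ preserves $M$.

\section{Products for the fake monster algebra}

We first treat the bosonic family, so $r=1$ and $K=\Lambda^p$. Define
\[ f=1/h=\sum c(n)q^n=q^{-1}+m+\cdots \]
and let $1_M$ be the characteristic function of $M$.

\begin{proposition}\label{Fbos}
There is a modular form for $\rho_M$ of weight $-m$ with
\[ [\la]=1_M(\la)\,c(\la^2/2)+c(p\la^2/2). \]
\end{proposition}
\begin{proof}
For $f$ both sums in (b) equal $-24$, so $H=f\ee_0$ is invariant under $\Gamma_0(p)$. By (\ref{fricke}) we have $f^*=f$, so $H|S=H^\flat$ by (\ref{ST}). Now apply Lemma \ref{trace}.
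\end{proof}

\begin{theorem}\label{main1}
There is a holomorphic automorphic form $\Psi_M$ for $\Aut(M)$ of the singular weight $m$, with Fourier expansions supported on norm $0$ vectors. Its zeros are simple and are the divisors $\la^\perp$ with $\la\in M$, $\la^2=-2$ or $\la\in M'$, $\la^2=-2/p$.

At the level $1$ cusp let $L=\Lambda^p(-1)\oplus II_{1,1}(p)$ and $\rho=(0,0,1/p)$. Let $G$ be generated by the reflections in the vectors of norm $-2$ in $L$ and of norm $-2/p$ in $L'$. Then
\[ \Psi_z=e^\rho\prod_{\al\in L^+}(1-e^\al)^{c(\al^2/2)}\prod_{\al\in L'^+}(1-e^\al)^{c(p\al^2/2)} . \]

At the level $p$ cusp let $L=\Lambda^p(-1)\oplus II_{1,1}$ and $\rho=(0,0,1)$. Let $G$ be generated by the reflections in the vectors of norm $-2$ in $L$ and of norm $-2p$ in $pL'$. Then
\[ \Psi_z=e^\rho\prod_{\al\in L^+}(1-e^\al)^{c(\al^2/2)}\prod_{\al\in pL'^+}(1-e^\al)^{c(\al^2/2p)} . \]

In both cases positivity refers to the chamber whose closure contains $\rho$, and
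\[ \Psi_z=\sum_{w\in G}\det(w)\,w\Big(e^\rho\prod_{n>0}(1-e^{n\rho})^m(1-e^{pn\rho})^m\Big). \]
Scaling the norms of $(\Lambda^p(-1)\oplus II_{1,1}(p))'$ by $p$ turns the first expansion into the second.
\end{theorem}
\begin{proof}
The form of Proposition \ref{Fbos} has $[0]=2m$. For $\la^2<0$ the coefficient $[\la]$ is $1$ on the two kinds of vectors listed and $0$ otherwise. So Theorem \ref{borcherds} applies. Vectors of different kinds are not proportional, as $p$ is not a square, so the zeros are simple. Their reflections preserve $M$ (take $d=1$ or $p$).

At the level $1$ cusp we have (\ref{product}) with $Q=L'$ and $\mu(\al)=[\al]$. We apply Proposition \ref{sum} with $\omega=(0,-1/p,0)$. Condition (i) has just been shown. A real root orthogonal to $\rho$ would give a vector of norm $2$ in $K$ or in $K'(p)\cong K$, so (ii) holds. Finally $\mu(\omega-n\rho)=c(-n)$, and $\mu(n\rho)$ is $2m$ if $p\mid n$ and $m$ otherwise. This gives (iii) and the stated product and sum.

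At the level $p$ cusp we use $\prod_{j\bmod p}(1-e(j/p)x)=1-x^p$. The factors belonging to $\la\in L'$ multiply to
\[ (1-e^\la)^{1_M(\la)c(\la^2/2)}\,(1-e^{p\la})^{c(p\la^2/2)} . \]
This is the stated product, apart from the Weyl vector. Each real root is proportional to a vector listed in the theorem, so (i) holds. Write $L_1$ for the lattice of the level $1$ cusp. By (\ref{modular}) there is an isometry $L_1'(p)\to L$ sending $(0,a/p,b/p)$ to $(0,a,b)$. By duality it maps $L_1$ to $pL'$, so it matches the factors of the two products. Hence (ii) and (iii) hold here as well, and Proposition \ref{sum} gives the remaining claims.
\end{proof}

The identity at the level $p$ cusp is the twisted denominator identity of \cite{B1}.

\begin{corollary}
The twisted denominator identities of the fake monster algebra for the shapes $1^mp^m$ hold and are expansions of automorphic forms of singular weight.
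\end{corollary}

\section{Products for the fake monster superalgebra}

Now let $r=2$ and $K=E_8^p$. The construction of the input needs one more trace, after which the same tools apply.

\subsection{The vector valued form}

Define
\[ f_0=\frac{h(\tau)}{h(\tau/2)h(2\tau)},\qquad f_1=\frac{h(\tau/2)}{h(\tau)^2},\qquad f_2=2^m\,\frac{h(2\tau)}{h(\tau)^2}=2^m+\cdots . \]
The functions $f_0$ and $f_1$ are given by the upper and the lower signs in
\[ q^{-1/2}\prod_{n>0}\left(\frac{(1\pm q^{n-1/2})(1\pm q^{p(n-1/2)})}{(1-q^n)(1-q^{pn})}\right)^m=q^{-1/2}\pm m+\cdots . \]
Together with (\ref{fricke}) this shows
\begin{equation}\label{weber}
f_0|T=-f_1,\qquad f_1|T=-f_0,\qquad f_0^*=f_0,\qquad f_1^*=f_2,\qquad f_2^*=f_1 .
\end{equation}
Write $f_0=\sum c(n)q^n$ with $n\in\frac12\Z$. For $\la\in M'$ put $\varepsilon(\la)=-1$ if $\la$ has even order in $D$ and $p\la^2/2\in\Z$, and $\varepsilon(\la)=1$ otherwise. Equivalently, $\varepsilon(\la)=-1$ exactly when the class of $p\la$ is $\gamma_1$ or $\gamma_2$.

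\begin{proposition}\label{Fsup}
We have $f_0=f_1+f_2$, and there is a modular form for $\rho_M$ of weight $-m$ with
\[ [\la]=\varepsilon(\la)\big(1_M(2\la)\,c(\la^2/2)+c(p\la^2/2)\big). \]
\end{proposition}
\begin{proof}
In the basis $\ee_0,\ee_{\gamma_1},\ee_{\gamma_2},\ee_{\gamma_1+\gamma_2}$ of $\C[E]$ let
\[ v_0=(1,1,1,-1),\qquad v_1=(1,1,1,1),\qquad v_2=(2,0,0,0) \]
and $X_i=f_iv_i$. The map $v\mapsto\hat v$ fixes $v_0$ and exchanges $v_1$ and $v_2$, and $\rho_M(T)$ exchanges $v_0$ and $v_1$. So by (\ref{ST}) and (\ref{weber})
\[ X_0|T=-X_1,\quad X_1|T=-X_0,\quad X_0|S=X_0^\flat,\quad X_1|S=X_2^\flat,\quad X_2|S=X_1^\flat . \]
Let $U=ST^pS^{-1}=\mat10{-p}1$. Then $1,U,UT$ represent $\Gamma_0(2p)\backslash\Gamma_0(p)$. From $X_2|ST^p=X_1^\flat|T^p=-X_0^\flat=-X_0|S$ we get
\[ X_2|U=-X_0,\qquad X_2|UT=X_1 . \]
The same steps for the scalar functions give $f_2|U=-f_0$ and $f_2|UT=f_1$.

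Fact (b) applies to $f_2$, the two sums being $0$ and $-24$. The character $\chi(A)=\big(\frac dp\big)^m$ is defined on all of $\Gamma_0(p)$ and is $1$ on $U$ and $T$. So the trace $g=f_2-f_0+f_1$ transforms under $\Gamma_0(p)$ with character $\chi$. It has no pole at $i\infty$, and none at $0$ because $g^*=g$. Its weight is negative, so $g=0$.

Likewise $X_2$ is invariant under $\Gamma_0(2p)$, so
\[ H=\tfrac12(X_2-X_0+X_1)=\tfrac12\,(f_0-f_1,\ f_1-f_0,\ f_1-f_0,\ f_0+f_1) \]
is invariant under $\Gamma_0(p)$, and $H|S=H^\flat$. The functions $(f_0-f_1)/2$ and $(f_0+f_1)/2$ are the parts of $f_0$ with exponents in $\Z$ and in $\Z+\frac12$. Hence $H$ has the coefficients $b(\gamma,n)=\varepsilon(\gamma)c(n)$ for $\gamma\in E$ and $n\equiv\gamma^2/2\bmod 1$. The claim follows from Lemma \ref{trace} and (\ref{proj}).
\end{proof}

The identity $f_0=f_1+f_2$ is the supersymmetry relation, a form of the classical modular equations of degrees $3$ and $7$. As $2^m=2m$ for $m=1,2$, the series called $f+\delta$ in \cite{S1} is $f_1+f_2$. So our $c(n)$ are the coefficients used there.

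\subsection{The automorphic form}

\begin{theorem}\label{main2}
There is a holomorphic automorphic form $\Psi_M$ for $\Aut(M)$ of the singular weight $m$, with Fourier expansions supported on norm $0$ vectors. Its zeros are simple and are the divisors $\la^\perp$, $\la\in M'$, with $\la^2=-1/p$ or with $\la^2=-1$ and $2\la\in M$.

At the level $1$ cusp let $L=E_8^p(-1)\oplus II_{1,1}(2p)$ and $\rho=(0,0,1/2p)$. Let $G$ be generated by the reflections in the $\al\in L'$ with $\al^2=-1/p$ or with $\al^2=-1$ and $2\al\in L$. For the chamber whose closure contains $\rho$ we have
\begin{align*}
\Psi_z&=e^\rho\prod_{\substack{\al\in L'^+\\ 2\al\in L}}(1-e^\al)^{\varepsilon(\al)c(\al^2/2)}\prod_{\al\in L'^+}(1-e^\al)^{\varepsilon(\al)c(p\al^2/2)}\\
&=\sum_{w\in G}\det(w)\,w\Big(e^\rho\prod_{n>0}(1-e^{n\rho})^{(-1)^nm}(1-e^{pn\rho})^{(-1)^nm}\Big).
\end{align*}

At the level $2p$ cusp let $L=E_8^p(-1)\oplus II_{1,1}$. Then
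\[ \Psi_z=\prod_{\al\in L^+}\Big(\frac{1-e^\al}{1+e^\al}\Big)^{c(\al^2/2)}\prod_{\al\in pL'^+}\Big(\frac{1-e^\al}{1+e^\al}\Big)^{c(\al^2/2p)}
 =1+\sum_u\sum_{n>0}a_ne^{nu}, \]
where $u$ runs through the primitive norm $0$ vectors in $L^+$ and
\[ 1+\sum_{n>0}a_nq^n=\frac{(\eta(\tau)\eta(p\tau))^{2m}}{(\eta(2\tau)\eta(2p\tau))^m}. \]
\end{theorem}
\begin{proof}
The form of Proposition \ref{Fsup} has $[0]=2m$. For $\la^2<0$ the coefficient $[\la]$ is $1$ on the two kinds of vectors listed and $0$ otherwise. As before Theorem \ref{borcherds} applies, the zeros are simple, and their reflections preserve $M$ (take $d=2p$ or $2$).

At the level $1$ cusp we apply Proposition \ref{sum} with $Q=L'$, $\mu(\al)=[\al]$ and $\omega=(0,-1/2p,0)$. Condition (i) has been shown. Condition (ii) holds because $p\al^2$ is odd for a real root and even for $\al\in L'\cap\rho^\perp$. Finally $\mu(\omega-n\rho)=\pm c(-n/2)$, and $\mu(n\rho)$ is $(-1)^n2m$ if $p\mid n$ and $(-1)^nm$ otherwise. This gives (iii) and the first identity.

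At the level $2p$ cusp every $\la\in L'$ satisfies $p\la\in L$ and $p\la^2/2\in\Z$. So $\varepsilon(\la+jz/2p)=(-1)^j$, and $2(\la+jz/2p)\in M$ exactly when $\la\in L$ and $p\mid j$. The product of $1-e(j/2p)x$ is $1-x^p$ over the even $j \bmod 2p$ and $1+x^p$ over the odd ones. Hence the factors belonging to $\la$ multiply to
\[ \Big(\frac{1-e^\la}{1+e^\la}\Big)^{1_M(\la)c(\la^2/2)}\Big(\frac{1-e^{p\la}}{1+e^{p\la}}\Big)^{c(p\la^2/2)} . \]
This is the stated product, apart from the factor $e^\nu$. It has the form (\ref{product}) with $Q=L$, because $1+x=(1-x^2)/(1-x)$. Since $c(n)=0$ for negative integers $n$, there are no real roots and $W=C$.

Let $u\in L^+$ be primitive of norm $0$. Then $u\notin pL'$. Otherwise the component of $u/p$ in $K'$ would have even norm and lie outside $K$, and together with $K$ it would span an even lattice of determinant $p^{m-2}$. For $m=1$ this is not an integer, and for $m=2$ the lattice would be positive definite, even and unimodular of rank $4$, which is impossible. So $nu\in pL'$ exactly when $p\mid n$. With $q=e^u$ the factors belonging to the multiples of $u$ therefore multiply to
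\[ \prod_{n>0}\left(\frac{(1-q^n)(1-q^{pn})}{(1+q^n)(1+q^{pn})}\right)^m=\frac{h(\tau)^2}{h(2\tau)}=1-2mq+\cdots . \]
Lemma \ref{ray} applies to every such $u$. Taking $u=(0,0,1)$ and $u=(0,-1,0)$ shows that $\nu=0$. The lemma then gives the coefficients of all norm $0$ vectors, and the other coefficients vanish.
\end{proof}

The identity at the level $2p$ cusp is the twisted denominator identity of \cite{S2}.

\begin{corollary}
The twisted denominator identities of the fake monster superalgebra for the shapes $1^mp^m$ hold and are expansions of automorphic forms of singular weight.
\end{corollary}

\begin{thebibliography}{SWW}

\bibitem[B1]{B1} R. E. Borcherds, {\em Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. 109 (1992), 405--444.

\bibitem[B2]{B2} R. E. Borcherds, {\em Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem[B3]{B3} R. E. Borcherds, {\em Reflection groups of Lorentzian lattices}, Duke Math. J. 104 (2000), 319--366.

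\bibitem[DHS]{DHS} M. Dittmann, H. Hagemeier, M. Schwagenscheidt, {\em Automorphic products of singular weight for simple lattices}, Math. Z. 279 (2015), arXiv:1502.02466.

\bibitem[O]{O} K. Ono, {\em The web of modularity}, CBMS Regional Conference Series in Mathematics 102, Amer. Math. Soc., 2004.

\bibitem[RS]{RS} E. M. Rains, N. J. A. Sloane, {\em The shadow theory of modular and unimodular lattices}, J. Number Theory 73 (1998), 359--389.

\bibitem[S1]{S1} N. R. Scheithauer, {\em Automorphic forms, fake monster algebras and hyperbolic reflection groups}, arXiv:math/0007163.

\bibitem[S2]{S2} N. R. Scheithauer, {\em Twisting the fake monster superalgebra}, arXiv:math/0001160.

\bibitem[S3]{S3} N. R. Scheithauer, {\em Generalized Kac-Moody algebras, automorphic forms and Conway's group I}, Adv. Math. 183 (2004), 240--270.

\bibitem[S4]{S4} N. R. Scheithauer, {\em On the classification of automorphic products and generalized Kac-Moody algebras}, Invent. Math. 164 (2006), 641--678.

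\bibitem[St]{St} F. Str\"omberg, {\em Weil representations associated to finite quadratic modules}, Math. Z. 275 (2013), arXiv:1108.0202.

\bibitem[SWW]{SWW} K. Sun, H. Wang, B. Williams, {\em Singular automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem[VS]{VS} E. B. Vinberg, O. V. Shvartsman, {\em Discrete groups of motions of spaces of constant curvature}, in: Geometry II, Encyclopaedia Math. Sci. 29, Springer, 1993.

\bibitem[WW]{WW} H. Wang, B. Williams, {\em The fake monster algebra and singular Borcherds products}, arXiv:2207.14518.

\end{thebibliography}

\end{document}
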